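\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\smax}{smax}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mean}{mean}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
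\newcommand{\Zcal}{\mathcal{Z}}

\title{Linear Independence of Attention Heads \\ and Identifiability of Deep Softmax Attention Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on three or more tokens, softmax heads with distinct attention patterns and token-dependent values are linearly independent, even when they are fed by an arbitrary deep attention network. This settles the identifiability problem for deep multi-head softmax attention at all parameters, generic or not. The weights are determined by the network function, up to head permutations and changes of hidden bases, if and only if they avoid five explicit linear-algebraic degeneracies. Every fiber of the parametrization is described by a recursion of linear algebra, and the bound of three tokens is sharp. With skip connections, the required number of tokens grows with the depth $L$: the function determines the path expansion of the network on $2L+3$ or more tokens, and this can fail on $(L+1)/2$ tokens.
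\end{abstract}

\section{Introduction}\label{sec:intro}

A machine learning model is \emph{identifiable} if the function it computes determines its weights up to known symmetries. We study this property for stacks of multi-head softmax attention layers, the token-mixing part of the Transformer \cite{vaswani}. The input is a matrix $X\in\RR^{n\times d_0}$ whose rows are called \emph{tokens}. An \emph{attention network} of depth $L$ sets $Y_0=X$ and
\begin{equation}\label{eq:net}
Y_\ell=\sum_{k=1}^{h_\ell}\smax\bigl(Y_{\ell-1}A_{\ell,k}Y_{\ell-1}^\top\bigr)\,Y_{\ell-1}V_{\ell,k},\qquad \ell=1,\dots,L,
\end{equation}
and outputs $Y_L$. Here, $A_{\ell,k}\in\RR^{d_{\ell-1}\times d_{\ell-1}}$, $V_{\ell,k}\in\RR^{d_{\ell-1}\times d_\ell}$, and $\smax$ is the row-wise softmax. Each summand is a \emph{head}. Its softmax factor, regarded as a function of $X$, is its \emph{pattern}.

Shahverdi, Marchetti, B\"okman, and Kohn \cite[Section 5.2]{shahverdi} state the identifiability of deep multi-head softmax attention as an open problem. They expect that every function of such a network has an identifiable representative in a submodel. Generic results do not suffice for their purposes, because the functions they are interested in are equivariant and hence special.

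Several cases are known. For one head per layer, Henry, Marchetti, and Kohn \cite{henry} found the generic fibers without the softmax and conjectured the answer with it. Konda \cite{konda1} proved their conjecture for analytic normalizers, including the softmax; a concurrent proof by Amarel et al.\ is reported in \cite{konda2}. Even for one head, the exceptional softmax fibers are left open in \cite{konda1} when $n\geq3$ and $L\geq3$. A single layer with several heads is well understood \cite{tran,kim,ong}. For multi-head stacks, Sarangi et al.\ \cite{sarangi} generically recover the layer maps when the hidden layers can be observed. Finally, Konda \cite{konda2} proved generic identifiability for LLaMA-style decoders and recovered their sublayers at many non-generic points. That proof expands the network at inputs of large norm and relies on normalization layers and skip connections, so it does not apply to \eqref{eq:net}.

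Our strategy comes from the work of Kohn, Marchetti, Massarenti, and Mella \cite{kmmm} on polynomial multilayer perceptrons, which builds on \cite{newman,finkel}. Their idea is to show that the nonlinearity turns \emph{any} pairwise distinct inputs into linearly independent outputs. Such a statement applies to the neurons of two unrelated networks at once, so the layers can be matched one by one, starting from the output, with no genericity assumption on the weights. For attention, the required statement is known in the first layer:

\begin{thm}[\cite{tran}]\label{thm:tran}
Let $A_1,\dots,A_h$ be pairwise distinct. If $\sum_k\smax(XA_kX^\top)XV_k=0$ for all inputs $X$ of all lengths, then $V_1=\dots=V_h=0$.
\end{thm}

In a deeper layer, $X$ is replaced by a function $Y(X)$. Its image can be a thin transcendental subset of a much larger space, so the input of the layer cannot be varied freely. We show that the conclusion survives. Call a function with values in $\RR^n$ \emph{flat} if its $n$ entries coincide.

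\begin{thm}\label{thm:intro}
Let $n\geq3$ and let $Y$ be the output of any attention network. Let $P_k=\smax(YA_kY^\top)$, for $k=1,\dots,h$, be pairwise distinct patterns, and let $y_1,\dots,y_h$ be linear combinations of the columns of $Y$, none of them flat. Then $P_1y_1,\dots,P_hy_h$ are linearly independent.
\end{thm}

The bound on $n$ does not depend on the depth, the widths, or the number of heads, and it is sharp (Example~\ref{ex:two}). We prove a more precise version, Theorem~\ref{thm:indep}, in Section~\ref{sec:general}. Section~\ref{sec:skip} treats networks with skip connections. There, a number of tokens linear in the depth is both sufficient and necessary (Theorem~\ref{thm:skip} and Example~\ref{ex:AL}).

In Section~\ref{sec:ident}, we deduce our main result, a necessary and sufficient condition for the identifiability of the weights in \eqref{eq:net} (Theorem~\ref{thm:ident}). We then describe all fibers (Corollary~\ref{cor:fibers}), including the single-head ones left open in \cite{konda1} (Corollary~\ref{cor:single}). An identifiable representative of a nonzero function exists whenever no hidden head has the uniform pattern, but not in general (Remark~\ref{rem:conseq} and Example~\ref{ex:norep}).

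Two further ingredients have precedents. Konda \cite{konda2} treats exponentials of scores as independent coordinates and isolates heads by residues along their partition functions. We use both devices, and obtain the first for nested exponentials from a theorem of Ax \cite{ax}. Freezing the patterns and expanding a network into paths are standard tools in the analysis of Transformers \cite{dong,elhage}.

\section{Linear independence of attention heads}\label{sec:general}

Unless stated otherwise, $n\geq3$. A \emph{feature} is a real analytic map $y\colon\RR^{n\times d_0}\to\RR^n$ that commutes with permutations of the tokens. Its entries are written $y(1),\dots,y(n)$, and a flat feature is identified with its common entry. The columns of every $Y_\ell$ are features. We write $\one\in\RR^n$ for the all-ones vector. Patterns are stochastic matrices, so they fix all flat features. Moreover, $\smax(S)=\smax(S')$ if and only if each row of $S-S'$ is a multiple of $\one^\top$.

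\subsection{Reduction to constant patterns}

By a \emph{functional} we mean a linear form on the vector space of real analytic functions on $\RR^{n\times d_0}$. No continuity is required, so every linear form on a subspace extends to a functional. Functionals are applied to matrices entrywise. We need the following case of the Ax--Schanuel theorem.

\begin{thm}[{\cite[Theorem 3]{ax}}]\label{thm:ax}
Let $f_1,\dots,f_r$ be real analytic functions on $\RR^m$ that are linearly independent over $\QQ$ modulo constants. Then the transcendence degree of $\RR(f_1,\dots,f_r,e^{f_1},\dots,e^{f_r})$ over $\RR$ is at least $r$ plus the generic rank of the Jacobian of $(f_1,\dots,f_r)$.
\end{thm}

\begin{lemm}\label{lem:freeze}
Let $S^1,\dots,S^h$ be $n\times n$ matrices of functions vanishing at $X=0$. Assume that the entries of $S^k$ are polynomials in the entries of $X,\smax(S^1),\dots,\smax(S^{k-1})$. If a polynomial $Q$ satisfies $Q(X,\smax(S^1),\dots,\smax(S^h))=0$ identically, then
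$$
Q\bigl(X,\smax(\varphi(S^1)),\dots,\smax(\varphi(S^h))\bigr)=0
$$
for every $X$ and every functional $\varphi$.
\end{lemm}

\begin{proof}
Let $f_1,\dots,f_r$ be a $\ZZ$-basis of the group generated by the differences $S^k_{pq'}-S^k_{pq}$. The entry $\smax(S^k)_{pq}=1/\sum_{q'}\exp(S^k_{pq'}-S^k_{pq})$ is the reciprocal of a sum of Laurent monomials in $e^f=(e^{f_1},\dots,e^{f_r})$. In particular, all $f_i$ lie in $\RR(X,e^f)$.

For all but countably many $t\in\RR$, the $f_i$ and the $m=nd_0$ entries of $tX$ are linearly independent over $\QQ$. They vanish at the origin, so they are also independent modulo constants. By Theorem~\ref{thm:ax}, the field $\RR(X,e^f,e^{tX})$, with entrywise exponentials, has transcendence degree at least $r+2m$. This is the number of its generators, so $X$ and $e^f$ are algebraically independent. The given identity is therefore an identity of rational functions, in which we may replace each $e^{f_i}$ by the positive number $e^{\varphi(f_i)}$.
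\end{proof}

\subsection{Free frames}

The fewer relations the entries of the matrices $S^k$ satisfy, the more useful Lemma~\ref{lem:freeze} is. These entries are quadratic in the features of the previous layer, so our induction has to keep track of quadratic relations.

\begin{defn}\label{def:frame}
A \emph{frame} is a pair $(\Ucal,\Ccal)$ of finite families of features, where the members of $\Ccal$ are flat. Its \emph{entries} are the functions $u(p)$ and $c$, for $u\in\Ucal$, $1\leq p\leq n$, and $c\in\Ccal$. The frame is \emph{free} if:
\begin{itemize}
\item[(F1)] its entries are linearly independent;
\item[(F2)] in every homogeneous quadratic relation among its entries, the \emph{cross monomials} $u(p)v(q)$, with $u,v\in\Ucal$ and $p\neq q$, have coefficient zero;
\item[(F3)] the \emph{mixed monomials} $c\,u(p)$, with $c\in\Ccal$ and $u\in\Ucal$, are linearly independent.
\end{itemize}
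\end{defn}

A \emph{letter} over a frame is a real matrix $a$ with rows indexed by $\Ucal\sqcup\Ccal$ and columns indexed by $\Ucal$. We write $\bar a$ for its $\Ucal\times\Ucal$ block and $a^\Ccal$ for its $\Ccal\times\Ucal$ block, and set
$$
S^a:=\sum_{y\in\Ucal\sqcup\Ccal}\ \sum_{u\in\Ucal}a_{y,u}\,y\,u^\top,\qquad P_a:=\smax(S^a).
$$
The letter is \emph{local} if $\bar a\neq0$, and \emph{global} otherwise. For a global letter $g$, all rows of $P_g$ coincide. The zero letter gives the \emph{uniform} pattern $P_0=\one\one^\top/n$.

Over a free frame, there are enough functionals to vary the interaction of one token with each of the others separately.

\begin{lemm}\label{lem:star}
Let $\Acal$ be a finite set of letters over a free frame, and fix a token $j$. There are real numbers $a^+,a^-,\mu_a,\nu_a$, for $a\in\Acal$, with the following properties.
\begin{itemize}
\item The numbers $a^+$ and $a^-$ are nonzero for local letters and zero for global ones. The maps $a\mapsto(a^-,\mu_a)$ and $a\mapsto(a^+,\nu_a)$ are injective.
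\item For all real $w$ and $(x_p)_{p\neq j}$, there is a functional $\varphi$ such that, for all $a\in\Acal$, row $p\neq j$ and row $j$ of $\smax(\varphi(S^a))$ are, respectively,
\begin{equation}\label{eq:star}
\smax\bigl((a^-x_p+\mu_aw)\,e_j\bigr)\qquad\text{and}\qquad\smax\Bigl(\nu_aw\,e_j+a^+\sum_{q\neq j}x_qe_q\Bigr).
\end{equation}
\end{itemize}
\end{lemm}

\begin{proof}
Choose general matrices $\gamma\in\RR^{\Ucal\times\Ucal}$ and $\delta\in\RR^{\Ccal\times\Ucal}$. By (F3), there is a functional $\psi$ with $\psi(c\,u(j))=\delta_{cu}$ and $\psi(c\,u(p))=0$ for $p\neq j$. Averaging $\psi$ over the token permutations that fix $j$ preserves these values. After averaging, the symmetric matrix $B_{uv}:=\psi(u(p)v(p))$ does not depend on $p\neq j$. By (F2), we can prescribe the values on cross monomials without changing those on the other quadratic monomials. We set $\psi(u(p)v(q)):=B_{uv}$ for all $p\neq q$. Then
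$$
\psi(S^a)=\langle B,\bar a\rangle\,\one\one^\top+\langle\delta,a^\Ccal\rangle\,\one e_j^\top+\kappa(\bar a)\,e_je_j^\top
$$
for some linear form $\kappa$. Again by (F2), for each $p\neq j$ there is a functional $\varepsilon_p$ that sends $u(j)v(p)$ to $\gamma_{uv}$ and all other quadratic monomials to zero. The functional $\varphi=w\psi+\sum_px_p\varepsilon_p$ yields \eqref{eq:star} with
$$
a^+=\langle\gamma,\bar a\rangle,\qquad a^-=\langle\gamma,\bar a^\top\rangle,\qquad\mu_a=\langle\delta,a^\Ccal\rangle,\qquad\nu_a=\mu_a+\kappa(\bar a).
$$
Since $\gamma$ and $\delta$ are general, on the finite set $\Acal\cup\{0\}$ each of $a^+$ and $a^-$ determines $\bar a$, and $\mu_a$ determines $a^\Ccal$. This gives the first property.
\end{proof}

\subsection{One layer}

The \emph{rows} of $\Acal$ are the pairs $(a,i)$ of a local letter and a token, together with the global letters. For a row $s$, let $r_s$ be the corresponding row of the matrix $P_a$, and let $r_s^\varphi\in\RR^n$ be the corresponding row of $\smax(\varphi(S^a))$.

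\begin{prop}\label{prop:rows}
Let $\Acal$ be a finite set of letters over a free frame.
\begin{itemize}
\item[(i)] If $\sum_s\lambda_sr_s^\varphi=0$ for all $\varphi$, then all $\lambda_s$ vanish.
\item[(ii)] If $\sum_{s,t}\lambda_{s,t}\,r_s^\varphi(p)\,r_t^\varphi(q)=0$ for all $\varphi$ and all $p\neq q$, then $\lambda_{(a,i),(b,j)}=0$ whenever $i\neq j$.
\item[(iii)] If, in addition to the hypothesis of (ii), all coefficients $\lambda_{(a,j),(b,j)}$ vanish, then so do all coefficients $\lambda_{g,(b,j)}$ with $g$ global.
\end{itemize}
\end{prop}

\begin{proof}
Fix a token $j$ and use the functionals of Lemma~\ref{lem:star}. The resulting identities extend meromorphically to complex $(w,x)$. Set $\sigma(z):=1/(1+(n-1)e^{-z})$. If $s$ is not of the form $(b,j)$, then $r_s^\varphi(j)=\sigma(l_s)$, and the other entries of $r_s^\varphi$ are equal to each other. Here, $l_{(a,p)}=a^-x_p+\mu_aw$ and $l_g=\mu_gw$ are pairwise distinct real linear forms.

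For $l_s\neq0$, the function $\sigma(l_s)$ has a pole along the hyperplane
$$
H_s:=\{l_s=\log(n-1)+\pi\sqrt{-1}\}.
$$
No other $\sigma(l_t)$ has a pole along $H_s$. Indeed, $l_t$ would be a real multiple of $l_s$, and the factor would be $1$ because all poles of $\sigma$ have real part $\log(n-1)\neq0$. The denominator
$Z_b:=e^{\nu_bw}+\sum_{q\neq j}e^{b^+x_q}$ of a row $(b,j)$ does not vanish identically on $H_s$ either, since some variable $x_q$ does not occur in $l_s$.

\emph{Proof of (i).} The poles of the $j$-th entry of the relation show that $\lambda_s=0$ for all rows $s$ not of the form $(b,j)$ with $l_s\neq0$. As $j$ varies, this covers all rows except at most one global letter. Its coefficient must then vanish too.

\emph{Proof of (ii).} Let $i,j,m$ be distinct tokens. Subtracting the identity for $(p,q)=(j,m)$ from the one for $(j,i)$ gives
\begin{equation}\label{eq:diff}
\sum_sr_s^\varphi(j)\sum_{b\text{ local}}\lambda_{s,(b,j)}D_b=0,\qquad D_b:=\frac{e^{b^+x_i}-e^{b^+x_m}}{Z_b}.
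\end{equation}
Fix $s=(a,i)$ and abbreviate $\lambda_b:=\lambda_{s,(b,j)}$. The pole along $H_s$ forces $\sum_b\lambda_bD_b=0$ on $H_s$. On this hyperplane, we eliminate $x_i$, put $z:=x_m$, and give the remaining $n-3$ variables $x_q$ a common value $y$. With $\theta_b:=b^+/a^-\neq0$, we get
$$
E_b:=e^{b^+x_i}=\omega_be^{-\theta_b\mu_aw},\qquad\omega_b:=(n-1)^{\theta_b}e^{\pi\theta_b\sqrt{-1}},\qquad|\omega_b|\neq1.
$$
Moreover,
$$
D_b=-1+\frac{N_b}{K_b+e^{b^+z}},\qquad K_b:=E_b+e^{\nu_bw}+(n-3)e^{b^+y},\qquad N_b:=E_b+K_b.
$$
Both $K_b$ and $N_b$ are entire functions of $(w,y)$. Since $|\omega_b|\neq1$, neither $E_b+e^{\nu_bw}$ nor $K_b$ is identically zero.

Let $\Bcal$ be the set of $b$ with $\lambda_b\neq0$ and $N_b\not\equiv0$. Suppose that it is nonempty, and let $\tau:=\min_{b\in\Bcal}|b^+|$. For general $(w,y)$, we expand $\sum_b\lambda_bD_b$ as $z\to\pm\infty$ along the real axis. The coefficients of $e^{-\tau|z|}$ must vanish, which gives
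\begin{equation}\label{eq:ends}
\sum_{b^+=\tau}\lambda_bN_b=\sum_{b^+=-\tau}\frac{\lambda_bN_b}{K_b^2},\qquad\qquad\sum_{b^+=-\tau}\lambda_bN_b=\sum_{b^+=\tau}\frac{\lambda_bN_b}{K_b^2},
\end{equation}
where the sums run over $b\in\Bcal$.

Let $b\in\Bcal$ satisfy $|b^+|=\tau$. We claim that $K_b$ has no zero with $\operatorname{Re}w\neq0$. At such a zero, we would have $N_b=E_b\neq0$. For every other letter $b'$ with $b'^+=b^+$, we would have $K_{b'}=e^{\nu_{b'}w}-e^{\nu_bw}\neq0$, because $\nu_{b'}\neq\nu_b$. So one right-hand side in \eqref{eq:ends} would be unbounded near this zero, although the left-hand sides are entire. This proves the claim.

If $n\geq4$, we can produce such a zero by solving for $y$. Hence, $n=3$ and
$$
K_b=e^{\nu_bw}\bigl(\omega_be^{-(\theta_b\mu_a+\nu_b)w}+1\bigr).
$$
As $|\omega_b|\neq1$, the claim forces $\nu_b=-\theta_b\mu_a$. Thus, $b$ is determined by $b^+$, and each sum in \eqref{eq:ends} has at most one term. Since these terms are nonzero, there are exactly one $b$ with $b^+=\tau$ and one $b'$ with $b'^+=-\tau$, and \eqref{eq:ends} gives $(K_bK_{b'})^2=1$. For $\omega:=\omega_b$, this reads $(\omega+1)(\omega^{-1}+1)=\pm1$, so $\omega+\omega^{-1}\in\{-1,-3\}$. The first value contradicts $|\omega|\neq1$. The second makes $\omega$ a negative irrational number. However, $\omega=2^{\theta_b}e^{\pi\theta_b\sqrt{-1}}$ is negative only if $\theta_b$ is an odd integer, in which case it is rational. Therefore, $\Bcal$ is empty.

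Finally, $N_b\equiv0$ forces $n=3$, $\theta_b=-1$, and $\nu_b=\mu_a$. At most one letter $b$ has these properties, and it has $D_b=-1$. So $\sum_b\lambda_bD_b=0$ shows that its coefficient vanishes as well.

\emph{Proof of (iii).} By (ii) and the additional hypothesis, only global rows $s=g$ remain in \eqref{eq:diff}. We differentiate with respect to $x_i$ and then set all $x_q$ equal to $z$:
$$
\sum_b\Bigl(\sum_g\lambda_{g,(b,j)}\,\sigma(\mu_gw)\Bigr)\frac{b^+}{n-1+e^{\nu_bw-b^+z}}=0.
$$
For real $w$, the poles of the last factor lie on the line $\operatorname{Re}z=(\nu_bw-\log(n-1))/b^+$. For all but finitely many $w$, these lines are pairwise distinct. Hence, every inner sum vanishes identically. Its coefficients vanish by the argument used for (i).
\end{proof}

\subsection{Arbitrary depth}

A \emph{tower} is a sequence of frames built as follows. The family $\Ucal_0$ consists of the columns of $X$, and $\Ccal_0$ is empty. Given a finite set $\Acal_\ell$ of letters over frame $\ell-1$, frame $\ell$ is
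\begin{align*}
\Ucal_\ell&:=(P_au:\ a\in\Acal_\ell\text{ local},\ u\in\Ucal_{\ell-1}),\\
\Ccal_\ell&:=\Ccal_{\ell-1}\sqcup(P_gu:\ g\in\Acal_\ell\text{ global},\ u\in\Ucal_{\ell-1}).
\end{align*}

\begin{prop}\label{prop:tower}
Every frame in a tower is free.
\end{prop}

\begin{proof}
Let $\Sigma_\ell$ be the span of the differences $S^a_{pq}-S^a_{pq'}$ with $a\in\Acal_\ell$. We first show by induction that the sum $\Sigma_1+\dots+\Sigma_\ell$ is direct. Suppose that $f\in\Sigma_\ell$ equals $f'\in\Sigma_1\oplus\dots\oplus\Sigma_{\ell-1}$, and fix $X$. We apply Lemma~\ref{lem:freeze} to the identity $f=f'$, using a functional that is evaluation at $X$ on $\Sigma_1,\dots,\Sigma_{\ell-2}$ and zero on $\Sigma_{\ell-1}$. The right-hand side only involves patterns of the first $\ell-2$ levels, so it keeps the value $f'(X)$. The patterns of level $\ell-1$ become uniform. Hence, all members of $\Ucal_{\ell-1}$ become multiples of $\one$, and the left-hand side becomes zero. Thus, $f'=0$.

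Given $X$ and $\varphi$, there is now a functional that is evaluation at $X$ on $\Sigma_1,\dots,\Sigma_{\ell-1}$ and agrees with $\varphi$ on $\Sigma_\ell$. The entries of frame $\ell$ are the members of $\Ccal_{\ell-1}$ and the functions $r_s\cdot u=\sum_pr_s(p)u(p)$, where $s$ is a row of $\Acal_\ell$ and $u\in\Ucal_{\ell-1}$. By Lemma~\ref{lem:freeze}, every polynomial relation among them remains valid when we replace each $r_s$ by the constant vector $r_s^\varphi$ and leave frame $\ell-1$ untouched. We call this \emph{freezing} the relation.

Frame $0$ is free. Assume that frame $\ell-1$ is free. Freezing a linear relation $\sum\lambda_{s,u}\,r_s\cdot u+\sum\lambda_cc=0$ and applying (F1) gives $\lambda_c=0$ and $\sum_s\lambda_{s,u}r_s^\varphi=0$. So Proposition~\ref{prop:rows}(i) proves (F1) for frame $\ell$. Next, consider a quadratic relation
$$
\sum\lambda^{u,v}_{s,t}\,(r_s\cdot u)(r_t\cdot v)+\sum\lambda_s^{u,c}\,(r_s\cdot u)\,c+\sum\lambda^{c,c'}cc'=0,\qquad\lambda^{u,v}_{s,t}=\lambda^{v,u}_{t,s}.
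$$
After freezing, the cross monomial $u(p)v(q)$ has the coefficient $2\sum_{s,t}\lambda^{u,v}_{s,t}r_s^\varphi(p)r_t^\varphi(q)$, which vanishes by (F2). So Proposition~\ref{prop:rows}(ii) proves (F2) for frame $\ell$. If the relation involves only mixed monomials of frame $\ell$, then its third sum is absent, and Proposition~\ref{prop:rows}(iii) removes its first sum. Freezing the second sum and applying (F3) gives $\sum_s\lambda_s^{u,c}r_s^\varphi=0$. So Proposition~\ref{prop:rows}(i) proves (F3) for frame $\ell$.
\end{proof}

We identify $\RR^{d\times d}$ with $\RR^d\otimes\RR^d$ via $vw^\top=v\otimes w$, and write $[y]$ for the class of a feature $y$ modulo flat features. Theorem~\ref{thm:intro} follows from part (b) of the next result.

\begin{thm}\label{thm:indep}
Let $Y=(y_1,\dots,y_d)$ be the output of an attention network of depth $L\geq0$, and set
$$
\Zcal:=\{v\in\RR^d:Yv=0\},\qquad\Fcal:=\{v\in\RR^d:Yv\text{ is flat}\},\qquad P_A:=\smax(YAY^\top).
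$$
\begin{itemize}
\item[(a)] We have $P_A=P_{A'}$ if and only if $A-A'\in\Zcal\otimes\RR^d+\RR^d\otimes\Fcal$. Equivalently, the pattern $P_A$ and the tensor $\sum_{\alpha,\beta}A_{\alpha\beta}\,y_\alpha\otimes[y_\beta]$ determine each other.
\end{itemize}
Let $P_{A_1},\dots,P_{A_h}$ be pairwise distinct, and let $f=\sum_kP_{A_k}Yv_k$.
\begin{itemize}
\item[(b)] We have $f=0$ if and only if $v_k\in\Fcal$ for all $k$ and $\sum_kv_k\in\Zcal$.
\item[(c)] The feature $f$ is flat if and only if $v_k\in\Fcal$ for all $k$ with $A_k\notin\Fcal\otimes\RR^d+\RR^d\otimes\Fcal$.
\end{itemize}
\end{thm}

\begin{proof}
Assume that the columns of $Y$ lie in the span of the last frame $(\Ucal,\Ccal)$ of a tower. This holds for $L=0$, and \eqref{eq:expand} below propagates it from each layer to the next. Let $M\colon\RR^d\to\RR^{\Ucal\sqcup\Ccal}$ send $v$ to the coefficients of $Yv$, and let $\bar M$ be its $\Ucal$-component. By (F1), $\ker M=\Zcal$ and $\ker\bar M=\Fcal$. Terms $y\,c^\top$ with $c$ flat do not affect the softmax, so $P_A=P_a$ for the letter $a=(M\otimes\bar M)(A)$. This letter is global if and only if $A$ lies in $\ker(\bar M\otimes\bar M)=\Fcal\otimes\RR^d+\RR^d\otimes\Fcal$.

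If $P_a=P_{a'}$, then $S^{a-a'}_{12}=S^{a-a'}_{13}$. Now (F2) gives $\bar a=\bar a'$, and then (F3) gives $a=a'$. Since $\ker(M\otimes\bar M)=\Zcal\otimes\RR^d+\RR^d\otimes\Fcal$, this proves (a). Finally, extend the tower by the distinct letters $a_1,\dots,a_h$ of $A_1,\dots,A_h$. Then
\begin{equation}\label{eq:expand}
f=\sum_k\sum_{u\in\Ucal}(Mv_k)_u\,P_{a_k}u+\sum_{c\in\Ccal}\Bigl(M\sum_kv_k\Bigr)_c\,c,
\end{equation}
and (b) and (c) follow from (F1) for the new frame.
\end{proof}

\begin{exmp}\label{ex:two}
For $n=2$, we have $\smax(S)+\smax(-S)=2P_0$ for every $S$. Hence, Theorem~\ref{thm:intro} fails for two tokens, already in the first layer.
\end{exmp}

\section{Skip connections}\label{sec:skip}

In this section, we add a term $Y_{\ell-1}R_\ell$ to the right-hand side of \eqref{eq:net}, where $R_\ell\in\RR^{d_{\ell-1}\times d_\ell}$ is arbitrary. The usual residual stream has $R_\ell=I$. Linear embeddings and readouts of any rank can be absorbed into the first and last layers.

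\subsection{Path expansions}

A pattern can now recur in several layers, so we let the frames accumulate:
\begin{align*}
\Ucal_\ell&:=\Ucal_{\ell-1}\cup\{P_au:\ a\in\Acal_\ell\text{ local},\ u\in\Ucal_{\ell-1}\},\\
\Ccal_\ell&:=\Ccal_{\ell-1}\cup\{P_gu:\ g\in\Acal_\ell\text{ global},\ u\in\Ucal_{\ell-1}\}.
\end{align*}
A letter is identified with its extensions by zeros, and the members of a frame are regarded as formal \emph{words}. They have the form $P_{a_1}\cdots P_{a_m}x$ or $P_gP_{a_1}\cdots P_{a_m}x$, where $x$ is a column of $X$, the $a_i$ are local, $g$ is global, and $m\leq\ell$. Using $P_ac=c$ for $c\in\Ccal_{\ell-1}$ and dropping the terms $y\,c^\top$ inside each softmax, we write the output of a network as a linear combination of words. We call this its \emph{path expansion}. It is a reduced form of the expansions in \cite{dong,elhage}, and it is computed from the weights without reference to $n$.

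\begin{thm}\label{thm:skip}
Let $L\geq2$ and $n\geq2L+3$. Then the words of frame $L$ are linearly independent features. Consequently, two networks with skip connections of depth at most $L$ agree on $n$ tokens if and only if their path expansions coincide. In that case, they agree on every number of tokens.
\end{thm}

The feature $P_0u$ is the mean of the entries of $u$. We therefore define the \emph{coordinates} of a frame to be its entries other than the words $P_0u$. We call the frame \emph{quadratically free} if its coordinates satisfy no nontrivial homogeneous quadratic relation.

A \emph{path} is a tuple $s=(o;a_1,\dots,a_m)$, where the $a_i$ are local letters and the \emph{origin} $o$ is a token or a nonzero global letter. Its length is $|s|:=m$. We set $r_s:=\rho\,P_{a_1}\cdots P_{a_m}$, where $\rho=e_o^\top$ if $o$ is a token, and $\rho$ is the common row of $P_o$ otherwise. Replacing each $P_a$ by $\smax(\varphi(S^a))$ defines $r_s^\varphi$. The coordinates of a frame are the functions $r_s\cdot x$ for certain distinct pairs $(s,x)$.

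\subsection{Independence of paths}

The next proof adapts the classical staircase argument for polynomial identities of matrices \cite{AL}: we route a path through fresh tokens so that its letters can be read off in order.

\begin{lemm}\label{lem:paths}
Consider finitely many pairs $(s,t)$ of paths with $|s|+|t|\leq n-5$, in letters over a quadratically free frame. If $\sum\lambda_{s,t}\,r_s^\varphi(q)\,r_t^\varphi(q')=0$ for all $\varphi,q,q'$, then all $\lambda_{s,t}$ vanish.
\end{lemm}

\begin{proof}
\emph{The functionals.} The span of the coordinates splits as $C\oplus(\RR^\Ucal\otimes\one^\perp)$. Here, $C$ has as a basis the flat coordinates and the functions $\mean(u)$ for $u\in\Ucal$, and $e_u\otimes\xi$ stands for $\sum_p\xi_pu(p)$. For a letter $a$, put $a^\flat:=\sum a_{y,u}\mean(y)\otimes e_u\in C\otimes\RR^\Ucal$. The linear map $a\mapsto(a^\flat,\bar a)$ is injective.

Let $\alpha_q$ be linear forms on $C\otimes\RR^\Ucal$, and let $\beta_{pq}$ be linear forms on $\RR^\Ucal\otimes\RR^\Ucal$ with
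\begin{equation}\label{eq:beta}
\beta_{qp}(\bar a)=\beta_{pq}(\bar a^\top),\qquad\sum_q\beta_{pq}=0.
\end{equation}
Define a symmetric bilinear form that vanishes on $C\times C$ by
$$
(c,\,e_u\otimes\xi)\mapsto\sum_q\xi_q\alpha_q(c\otimes e_u),\qquad(e_u\otimes\xi,\,e_v\otimes\zeta)\mapsto\sum_{p,q}\xi_p\zeta_q\beta_{pq}(e_u\otimes e_v).
$$
By quadratic freeness, this form gives the values of a functional $\varphi$ on products. Up to a term depending only on $a$ and $p$, we have $\varphi(S^a_{pq})=\alpha_q(a^\flat)+\beta_{pq}(\bar a)$.

\emph{A limit.} Choose general linear forms $\gamma_1,\gamma_2$ and put $\gamma(a):=\gamma_1(a^\flat)+\gamma_2(\bar a)$. Then $\gamma(a)\neq0$ for all letters in our paths, and $\gamma_2(\bar a)\neq0$ for the local ones. The \emph{weight} of $(s,t)$ is the sum of $|\gamma(a)|$ over all letters of $s$ and $t$, including global origins. Suppose that some coefficient is nonzero. Among the pairs with nonzero coefficient and minimal weight, choose a pair $(s_0,t_0)$ of maximal total length. After renaming the tokens, those of its origins that are tokens lie in $O:=\{4,\dots,n\}$.

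We take as free parameters the forms $\alpha_p$ for $p\in O$, the forms $\beta_{pq}$ for $p<q$ in $O$, and further linear forms $\eta_p$ on $\RR^\Ucal\otimes\RR^\Ucal$ for $p\in O$. For $T>0$ and $p\in O$, we set
$$
\alpha_1=T\gamma_1,\quad\alpha_2=-T\gamma_1,\quad\alpha_3=0,\qquad\beta_{p1}=T\gamma_2-\eta_p,\quad\beta_{p2}=-T\gamma_2-\eta_p,\quad\beta_{pp}=0.
$$
We let $\beta$ vanish on $\{1,2\}^2$ and complete it by \eqref{eq:beta}. For $p\in O$, the form $\beta_{p3}$ does not depend on $T$.

Now add $T'(\gamma_2(\bar a)J+\gamma_2(\bar a^\top)J^\top)$ to the upper left $3\times3$ block of $\beta(\bar a)$, where $J$ is a cyclic permutation matrix minus the identity. This preserves \eqref{eq:beta}. For a local letter, each of the three added rows is nonzero and has sum zero, so it has a positive entry. As $T'\to\infty$, the frozen pattern therefore converges to a matrix whose entries from $\{1,2,3\}$ to $O$ vanish. The rows in $O$ and the global letters are unaffected. In the limit, for $q\in O$, the entry $r_s^\varphi(q)$ is thus a sum over walks $p_0\to\dots\to p_{|s|}=q$ inside $O$. The vertex $p_0$ is the origin of $s$ if that is a token, and it is arbitrary otherwise.

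For $p,q\in O$ and $T\to\infty$, we have
$$
\smax(\varphi(S^a))_{pq}=e^{-T|\gamma(a)|}\Bigl(\exp\bigl(\alpha_q(a^\flat)+\beta_{pq}(\bar a)+\eta_p(\bar a)\bigr)+o(1)\Bigr).
$$
So the leading term of our relation, for $q,q'\in O$, is a linear relation among exponentials of linear functions of $(\alpha,\beta,\eta)$. There is one exponential for each pair $(s,t)$ of minimal weight and each pair of walks for it that end at $q$ and $q'$. A step $p\to p'$ with letter $a$ contributes $\alpha_{p'}(a^\flat)+\beta_{pp'}(\bar a)+\eta_p(\bar a)$ to the exponent. A global origin $g$ contributes $\alpha_{p_0}(g^\flat)$. To reach a contradiction, it suffices to find an exponent that occurs only once.

\emph{A unique exponent.} Since $|O|\geq|s_0|+|t_0|+2$, we can choose walks for $s_0$ and $t_0$ without repeated vertices that are disjoint, except that they share their first vertex if both origins are the same token. Let $q,q'$ be their endpoints. Consider any term of the relation with the same exponent, coming from a pair $(s,t)$. The $\beta$-part of the exponent shows that its walks use every undirected edge of the chosen walks. As $|s|+|t|\leq|s_0|+|t_0|$, they use each of these edges exactly once and make no other steps.

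If the chosen walks are disjoint, this forces the new walks to be the chosen ones. The $\beta$-part then determines $\bar a$ for each step, while the $\alpha$-part determines $a^\flat$ for each step and both origins. So $(s,t)=(s_0,t_0)$.

Otherwise, the chosen walks start at a common token $o$ and together form a path graph with ends $q$ and $q'$. The new walks must start at a common vertex $v$ of this graph. If $v\neq o$, they leave $v$ by the step of the chosen walks that leaves $v$ (if there is one, and with the same $\bar a$), and by one additional step towards $o$. This changes the $\eta_v$-part of the exponent. Hence, $v=o$, and all local letters agree as before. Since the two pairs have equal weight, $s$ and $t$ have no global origin. Again, $(s,t)=(s_0,t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skip}]
Frame $0$ is quadratically free. Assume that frame $\ell-1$ is, and consider a relation $\sum\lambda^{x,x'}_{s,t}(r_s\cdot x)(r_t\cdot x')=0$ among the coordinates of frame $\ell$, with symmetric coefficients. By Lemma~\ref{lem:freeze}, it remains valid when all $r_s$ are replaced by $r_s^\varphi$. It then says that a quadratic form in $X$ vanishes. Its symmetric matrix has the entries $\sum_{s,t}\lambda^{x,x'}_{s,t}r_s^\varphi(q)r_t^\varphi(q')$. By Lemma~\ref{lem:paths}, the relation is trivial if all its terms satisfy $|s|+|t|\leq n-5$.

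Since $2L-2\leq n-5$, the frames up to $L-1$ are quadratically free. Multiplying a linear relation among the coordinates of frame $L$ by an entry of $X$ gives a quadratic relation with $|s|+|t|\leq L\leq n-5$. So these coordinates are linearly independent. Finally, in the first entry of a linear relation among words, the coordinate $u(2)$ can only come from the word $P_0u$. Hence, the words $P_0u$ have coefficient zero, and then so do all others.
\end{proof}

\subsection{An example on few tokens}

The linear growth of the bound in Theorem~\ref{thm:skip} cannot be avoided.

\begin{exmp}\label{ex:AL}
Let $d_0=1$, so that $X=x$ is a single column, and let $Q_k:=\smax(k\,xx^\top)$ for $k=1,\dots,2n-2$. These matrices act on the $(n-1)$-dimensional space $\RR^n/\RR\one$. The Amitsur--Levitzki theorem \cite{AL} states that, for any $2m$ matrices of size $m\times m$, the alternating sum of their products in all orders is zero. Hence, $y:=\sum_\pi\operatorname{sgn}(\pi)\,Q_{\pi(1)}\cdots Q_{\pi(2n-2)}x$ is flat, and $Q_1y-y=0$ on $n$ tokens. A network with skip connections of depth $L=2n-1$ computes the expression $Q_1y-y$ by keeping all partial products in separate columns. Its path expansion is nonzero. So this network vanishes on $(L+1)/2$ tokens, but not on $2L+3$ tokens.
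\end{exmp}

\section{Identifiability of attention networks}\label{sec:ident}

We return to the networks \eqref{eq:net}. An \emph{architecture} consists of positive widths $d_0,\dots,d_L$ and positive numbers of heads $h_1,\dots,h_L$. We write $\W=(A_{\ell,k},V_{\ell,k})_{\ell,k}$ for the weights and $f_\W=Y_L$ for the network function. Let $\Zcal_\ell\subseteq\Fcal_\ell\subseteq\RR^{d_\ell}$ be the subspaces that Theorem~\ref{thm:indep} attaches to $Y_\ell$. We phrase identifiability directly in terms of the weights, rather than in the latent-space formalism of \cite{shahverdi}.

\begin{defn}\label{def:ident}
Weights $\W$ and $\W'$ of the same architecture are \emph{equivalent} if there are permutations $\pi_\ell$ of the heads and invertible matrices $G_\ell$, with $G_0=I$ and $G_L=I$, such that
$$
A'_{\ell,\pi_\ell(k)}=G_{\ell-1}^{-1}A_{\ell,k}G_{\ell-1}^{-\top},\qquad V'_{\ell,\pi_\ell(k)}=G_{\ell-1}^{-1}V_{\ell,k}G_\ell.
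$$
In this case, $Y'_\ell=Y_\ell G_\ell$. The weights $\W$ are \emph{identifiable} if all $\W'$ of the same architecture with $f_{\W'}=f_\W$ are equivalent to $\W$.
\end{defn}

Attention has one source of ambiguity that comes from translating all tokens by a common vector $c=c(X)$. If $A_{\ell,k}^\top c=0$ for all $k$, then adding $\one c^\top$ to $Y_{\ell-1}$ preserves the patterns of layer $\ell$ and adds $\one(\sum_kV_{\ell,k}^\top c)^\top$ to $Y_\ell$. Define
$$
\Ncal_L:=0,\qquad\Ncal_{\ell-1}:=\Bigl\{v\in\RR^{d_{\ell-1}}:\ A_{\ell,k}^\top v=0\text{ for all }k,\ \ \sum_kV_{\ell,k}^\top v\in\Ncal_\ell\Bigr\}.
$$
Then translating $Y_\ell$ by a function with values in $\Ncal_\ell$ does not change the output.

\begin{defn}\label{def:degen}
The weights $\W$ are \emph{degenerate} if one of the following holds:
\begin{itemize}
\item[(D1)] a head is \emph{inactive}: $V_{\ell,k}=0$ for some $\ell,k$;
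\item[(D2)] a head is \emph{redundant}: $A_{\ell,k}=A_{\ell,k'}$ for some $\ell$ and $k\neq k'$;
\item[(D3)] a hidden direction is \emph{unread}: for some $0<\ell<L$, there is $v\neq0$ with $A_{\ell+1,k}v=A_{\ell+1,k}^\top v=0$ and $V_{\ell+1,k}^\top v=0$ for all $k$;
\item[(D4)] a hidden direction is \emph{flat}: for some $0<\ell<L$, there is $v\neq0$ with $V_{\ell,k}v=0$ for all $k$ such that $A_{\ell,k}\neq0$;
\item[(D5)] a uniform head can make an invisible translation: for some $0<\ell<L$, we have $\Ncal_\ell\neq0$ and $A_{\ell,k}=0$ for some $k$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:ident}
Let $n\geq3$. For every architecture, the weights $\W$ are identifiable if and only if they are not degenerate.
\end{thm}

\begin{proof}
We start with an observation. If neither (D2) nor (D4) holds, then
\begin{equation}\label{eq:noflat}
\Fcal_\ell=0\text{ for all }\ell<L,\text{ and the patterns within each layer are pairwise distinct.}
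\end{equation}
Indeed, $\Fcal_0=0$. If $\Fcal_{\ell-1}=0$, the patterns of layer $\ell$ are distinct by Theorem~\ref{thm:indep}(a). By part (c), the nonzero vectors of $\Fcal_\ell$ are then those described in (D4).

\emph{Nondegenerate weights are identifiable.} Let $f_{\W'}=f_\W$. We prove the following by descending induction on $\ell$: after replacing $\W'$ by equivalent weights, the two networks have the same weights in all layers after $\ell$, and $Y'_\ell=Y_\ell+\one c^\top$ for a function $c$ with values in $\Ncal_\ell$. This holds for $\ell=L$. Assume it for some $\ell\geq1$. Write $Y=Y_{\ell-1}$ and $Y'=Y'_{\ell-1}$, and let $P_k,P'_k$ be the patterns of layer $\ell$. Omitting the index $\ell$, we have
\begin{equation}\label{eq:compare}
\sum_kP'_kY'V'_k-\sum_kP_kYV_k=\one c^\top.
\end{equation}
For $\ell>1$, the matrix $(Y,Y')$ is the output of an attention network, obtained by running both networks in parallel. For $\ell=1$, we have $Y=Y'=X$. In both cases, Theorem~\ref{thm:indep} applies to the columns of \eqref{eq:compare} after collecting equal patterns. It shows that, for every $k$,
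$$
[Y]V_k=\sum_{k':\,P'_{k'}=P_k}[Y']V'_{k'}.
$$
If $A_k\neq0$, this is part (c), because the columns of $[Y]$ are linearly independent by \eqref{eq:noflat}. If $A_k=0$, then $\Ncal_\ell=0$ since (D5) fails. So $c=0$, and part (b) applies.

As $V_k\neq0$, the sum on the right is nonempty. The $P_k$ are distinct and both layers have $h_\ell$ heads, so after a permutation we have $P'_k=P_k$ for all $k$. Together with Theorem~\ref{thm:indep}(a), we obtain
\begin{equation}\label{eq:match}
[Y]V_k=[Y']V'_k,\qquad\sum_{\alpha,\beta}(A_k)_{\alpha\beta}\,y_\alpha\otimes[y_\beta]=\sum_{\alpha,\beta}(A'_k)_{\alpha\beta}\,y'_\alpha\otimes[y'_\beta].
\end{equation}
For $\ell=1$, this gives $V'_k=V_k$ and $A'_k=A_k$, and the induction is complete. Let $\ell>1$. By \eqref{eq:match}, with the first tensor factor also taken modulo flat features, the column span of $[Y']$ contains the columns of $[Y]V_k$, $[Y]A_k$, and $[Y]A_k^\top$. Since (D3) fails, it contains all $d_{\ell-1}$ independent columns of $[Y]$. Thus, $[Y']=[Y]G$ with $G$ invertible. After a change of basis in layer $\ell-1$ of $\W'$, we have $Y'=Y+\one\tilde c^\top$ for some function $\tilde c$. Now \eqref{eq:match} gives $V'_k=V_k$ and $A'_k=A_k$, and then $A_k^\top\tilde c=0$. Finally, \eqref{eq:compare} gives $\sum_kV_k^\top\tilde c=c$. So $\tilde c$ takes values in $\Ncal_{\ell-1}$, as required.

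\emph{Degenerate weights are not identifiable.} In each case, we find two inequivalent points in the fiber of $f_\W$. Under (D1), the matrix $A_{\ell,k}$ of the inactive head can be chosen to be zero or nonzero. The number of vanishing matrices $A_{\ell,k}$ is invariant under equivalence, so these choices are inequivalent. Under (D2), moving one value matrix to the other head leads to (D1).

Under (D4), let $F\neq0$ be the space of all $v$ satisfying the condition, and let $\Pi$ be the orthogonal projection with kernel $F$. The number of heads $k$ with $\im(A_{\ell+1,k}^\top)\cap F\neq0$ is invariant under equivalence. Put $A:=A_{\ell+1,1}$, and choose nonzero vectors $v\in F$ and $z\in\ker(\Pi A^\top)$. Since $Y_\ell F$ consists of flat features, we may replace $A$ by either $A\Pi$ or $A\Pi+zv^\top$ without changing the pattern. The image of the transpose meets $F$ trivially in the first case and contains $v$ in the second. So the two choices are inequivalent. Under (D3), multiplying all $V_{\ell,k}$ on the right by the orthogonal projection onto $v^\perp$ preserves the function and leads to (D4).

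It remains to treat (D5) when (D1)--(D4) fail. Choose nonzero vectors $v\in\Ncal_\ell$ and $z\in\RR^{d_{\ell-1}}$, and add $zv^\top$ to the value matrix of the uniform head. Then $Y'_\ell=Y_\ell+(P_0Y_{\ell-1}z)v^\top$, so the function is unchanged. If the new weights were equivalent to $\W$, then $Y'_\ell=Y_\ell G$ for some $G$, and \eqref{eq:noflat} would force $G=I$. Hence, $P_0Y_{\ell-1}z=0$. This contradicts Theorem~\ref{thm:indep}(b), since $\Fcal_{\ell-1}=0$.
\end{proof}

The theorem is false for $n=2$. By Example~\ref{ex:two}, the function of the layer with heads $(A,V)$ and $(-A,V)$ does not depend on $A$, although this layer is nondegenerate for $A,V\neq0$.

Theorem~\ref{thm:indep} also describes the fibers through degenerate weights.

\begin{cor}\label{cor:fibers}
Let $n\geq3$. The spaces $\Zcal_\ell$ and $\Fcal_\ell$ are obtained from $\Zcal_0=\Fcal_0=0$ as follows. Write $d=d_{\ell-1}$, group the heads of layer $\ell$ into classes $K$ according to $A_{\ell,k}$ modulo $\Zcal_{\ell-1}\otimes\RR^d+\RR^d\otimes\Fcal_{\ell-1}$, and put $V_K:=\sum_{k\in K}V_{\ell,k}$. Call $K$ local if its matrices $A_{\ell,k}$ lie outside $\Fcal_{\ell-1}\otimes\RR^d+\RR^d\otimes\Fcal_{\ell-1}$. Then
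\begin{align*}
\Fcal_\ell&=\{v:\ V_Kv\in\Fcal_{\ell-1}\text{ for all local }K\},\\
\Zcal_\ell&=\Bigl\{v:\ V_Kv\in\Fcal_{\ell-1}\text{ for all }K,\ \ \sum_KV_Kv\in\Zcal_{\ell-1}\Bigr\}.
\end{align*}
Consequently, the equality of two attention networks of the same depth, with arbitrary hidden widths and numbers of heads, can be decided with polynomially many arithmetic operations and zero tests. The answer is the same for all $n\geq3$.
\end{cor}

\begin{proof}
The recursion restates Theorem~\ref{thm:indep}, and it does not involve $n$. Two networks compute the same function if and only if, for the network that runs them in parallel, $(v,-v)\in\Zcal_L$ for all $v$.
\end{proof}

For one head per layer, the value matrices can be moved to the end \cite{henry,konda1}. The network then has the form $Y_\ell=\smax(Y_{\ell-1}M_\ell Y_{\ell-1}^\top)Y_{\ell-1}$ with output $Y_LV$.

\begin{cor}\label{cor:single}
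Let $n\geq3$ and $V\neq0$. Let $m$ be the first index with $M_m=0$, or $m=L$ if there is none. Then $(M'_1,\dots,M'_L,V')$ defines the same function as $(M_1,\dots,M_L,V)$ if and only if $V'=V$ and $M'_\ell=M_\ell$ for all $\ell\leq m$.
\end{cor}

\begin{proof}
Since $Y_L=Y_m$, the condition is sufficient. For the converse, place both networks in one tower as in Section~\ref{sec:general}. The columns of $Y_L$ are the members $P_{a_m}\cdots P_{a_1}x$ of the last frame, where $x$ runs over the columns of $X$ and $a_\ell$ is $M_\ell$ extended by zeros. The analogous statement holds for $Y'_L$. By (F1), the equality $Y_LV=Y'_LV'$ with $V\neq0$ forces the two sequences of letters to coincide, and then $V=V'$.
\end{proof}

\begin{rmk}\label{rem:conseq}
Theorem~\ref{thm:ident} has the following further consequences.
\begin{itemize}
\item \emph{Heads of low rank:} In practice, all widths equal $d$, and all $A_{\ell,k}$ and $V_{\ell,k}$ have rank at most $r$, where $h_\ell r\geq d$. Generic weights of this kind are nondegenerate, since in each layer neither the $V_{\ell,k}$ nor their transposes have a common kernel. So they are identifiable, even among weights of arbitrary rank.
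\item \emph{Identifiable representatives:} Suppose that $f_\W\neq0$ and that no head in a layer $\ell<L$ has the uniform pattern. Then (D5) cannot occur, and a direction as in (D4) satisfies $Y_\ell v=0$. So every degeneracy can be removed by deleting a head, merging two heads, or deleting a hidden direction. These operations preserve the function and the remaining patterns. Repeating them yields identifiable weights for $f_\W$ in an architecture that is no larger, as expected in \cite{shahverdi}.
\end{itemize}
\end{rmk}

The assumption on uniform patterns cannot be dropped.

\begin{exmp}\label{ex:norep}
Let $d_0=1$ and $y:=\smax(xx^\top)x$. The function $f:=\smax(yy^\top)(y+P_0x)$ is computed by a network of depth two. Let $Y'$ be the hidden layer of any network of depth two that computes $f$. Since $y$ is not flat, Theorem~\ref{thm:indep}(b) shows that the pattern $\smax(yy^\top)$ occurs in its second layer and that $y+P_0x$ lies in the column span of $Y'$. By part (a), so does $y$. This span therefore contains the nonzero flat feature $P_0x$, and \eqref{eq:noflat} fails. Hence, $f$ has no identifiable weights in any architecture of depth two.
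\end{exmp}

We finish with the residual stream. Following \cite{elhage}, we say that a head $(A,V)$ \emph{composes} with an earlier head $(\tilde A,\tilde V)$ if one of the matrices $\tilde VA$, $\tilde VA^\top$, $\tilde VV$ is nonzero.

\begin{cor}\label{cor:residual}
Consider networks of depth $L\geq2$ and constant width with skip connections $R_\ell=I$, on $n\geq2L+3$ tokens. Suppose that all $A_{\ell,k}$ are nonzero and pairwise distinct, that all $V_{\ell,k}$ are nonzero, and that each head in a layer $\ell\geq2$ composes with a head in layer $\ell-1$. Then the function determines the weights within their architecture, up to permuting the heads of each layer.
\end{cor}

\begin{proof}
In the path expansion of each $Y_\ell$, the coefficient matrix of $X$ is the identity. So the block of a head's letter that is indexed by the columns of $X$ is its matrix $A$. Moreover, for a local letter $a$, the coefficient of $P_aX$ in $Y_L$ is the sum of the value matrices of the heads with letter $a$. By Theorem~\ref{thm:skip} and a count of the heads, other weights $\W'$ with the same function have the same heads with the same letters, possibly in different layers.

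Suppose that a head with letter $a$ composes with a head with letter $\tilde a$ in the preceding layer of $\W$. Then $a$ has a nonzero entry indexed by a word $P_{\tilde a}x$, or a word $P_aP_{\tilde a}x$ occurs in $Y_L$. In either case, $\tilde a$ must also precede $a$ in $\W'$. By induction, no head lies in an earlier layer in $\W'$ than in $\W$. The numbers of heads per layer agree, so every head lies in the same layer.
\end{proof}

\section{Conclusion}

We have shown that softmax heads remain linearly independent at any depth, and used this to determine the identifiable weights and all fibers of deep multi-head attention networks on three or more tokens.

Since no genericity is assumed, the result applies to functions with symmetries, by the argument of \cite{shahverdi}. Suppose that $\W$ is nondegenerate and that $f_\W$ is equivariant under linear actions of a group on the input and output tokens. Absorbing a group element $g$ into the first and last layers gives weights in the same fiber. So $Y_\ell(Xg)=Y_\ell(X)G_\ell(g)$ for unique invertible matrices $G_\ell(g)$, and every hidden layer carries a representation of the group.

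A second consequence concerns length generalization. Two attention networks of equal depth that agree on all real inputs with three tokens agree on all longer inputs. With skip connections, the shortest length with this property grows linearly in the depth.

We have not determined the exact constant in this linear growth. Our results also leave out causal masks, normalization, and feed-forward layers. For decoders with these components, the generic fibers are known \cite{konda2}, and a description of all fibers remains open.

\end{document}
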